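\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Feynman integrals and arithmetic monodromy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch, Kerr and Vanhove expressed the three-banana Feynman integral by means of a modular parametrization, and Samart used their formula to evaluate it in terms of critical $L$-values. We ask what becomes of the modular group at higher loop orders. We prove that the monodromy group of the $\ell$-loop equal-mass banana integral is arithmetic for every $\ell\ge 4$ congruent to $0$ or $1$ modulo $4$, and that the integral is then not a single-valued function of its periods. For $\ell=6$ and $7$ the monodromy group is thin, and the period map is injective on the universal cover, as it is for two and three loops. The latter result comes from an extension of a theorem of Filip to variations of Hodge structure of rank $6$ and $7$.
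\end{abstract}

\maketitle

\section{Introduction}
Fix $\ell\ge 2$ and put $n=\ell+1$. The Feynman integral of the $\ell$-loop banana graph with equal masses is
\begin{equation*}
\II_\ell(t):=\int_{x_1,\dots,x_\ell\ge 0}\frac{1}{(1+x_1+\dots+x_\ell)(1+x_1^{-1}+\dots+x_\ell^{-1})-t}\,\frac{dx_1}{x_1}\cdots\frac{dx_\ell}{x_\ell}.
\end{equation*}
For $t<n^2$ it is also a moment of modified Bessel functions \cite{BBBG,Van}:
\begin{equation}\label{E:Bessel}
\II_\ell(t)=2^\ell\int_0^\infty I_0(\sqrt t\,y)K_0(y)^n\,y\,dy .
\end{equation}
There is a Picard--Fuchs operator $\mathcal L_\ell$ of order $\ell$ such that $\mathcal L_\ell\II_\ell$ is constant \cite{Van,Zhou2}. Its singular points are $0$, $\infty$ and the \textit{thresholds} $(n-2j)^2$, $0\le j<n/2$. Let $S$ be the complement of these points in $\mathbb P^1(\C)$. The solutions of $\mathcal L_\ell u=0$ are periods of a family of Calabi--Yau $(\ell-1)$-folds. They form a local system $V_\ell$ on $S$, whose monodromy group we denote by $\Gamma_\ell$.

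The group $\Gamma_2$ is $\Gamma_1(6)$, and $\Gamma_3$ is the symmetric square of a Fuchsian group commensurable with it \cite{BV,BKV,BDM}. In these two cases $t$ is a modular function of a ratio $\tau$ of periods, and $\II_\ell$ is a period times an Eichler integral in $\tau$. Starting from this description, Bloch, Kerr and Vanhove \cite{BKV} proved Broadhurst's formula
\[\II_3(1)=\frac{12\pi}{\sqrt{15}}L(f,2),\]
where $f$ is a cusp form of weight $3$ and level $15$, up to a rational factor. Samart \cite{Sam} then proved it exactly. Zhou's evaluations of Bessel moments at four and six loops \cite{Zhou1} also rely on the modular parametrizations at two and three loops.

The modular group thus plays two roles. It is arithmetic, and it uniformizes the $t$-line. One would like to know which of these roles survives at higher loops, where $\Gamma_\ell$ is the group for which any automorphic description of the integral would have to be written (see \cite{BDFKN,Duhr}). Monodromy matrices are discussed in \cite[\S 3.6]{BFKNS} by way of the Gamma class, for which see also \cite{Iri}. To our knowledge, however, the nature of $\Gamma_\ell$ has not been determined for any $\ell\ge4$.

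We will see that $\Gamma_\ell$ preserves a lattice $\Lambda_\Z$ of rank $\ell$ and a nondegenerate form $B$, which is alternating for even $\ell$ and symmetric for odd $\ell$. Moreover, $\Gamma_\ell$ is Zariski dense in the isometry group of $B$. As in \cite{Sar}, it is called \textit{arithmetic} if it has finite index in $\mathrm{Aut}(\Lambda_\Z,B)$, and \textit{thin} otherwise. Our main result is that arithmeticity recurs indefinitely.

\begin{theorem}\label{T:main}
If $\ell\ge 4$ and $\ell\equiv 0,1 \pmod 4$, then $\Gamma_\ell$ is arithmetic.
\end{theorem}

The case $\ell=4$ is the Hulek--Verrill family of threefolds \cite{HV}, whose attractor points were studied in \cite{COES}. At the next two loop orders not covered by Theorem~\ref{T:main}, it is uniformization that survives.

\begin{theorem}\label{T:main2}
The groups $\Gamma_6$ and $\Gamma_7$ are thin. More precisely, $\Gamma_6$ is free of rank $5$ and $\Gamma_7\cong \Z*\Z/2*\Z/2*\Z/2*\Z/2$. In both cases the period map is injective on the universal cover of $S$, where for $\ell=7$ the thresholds are filled in as orbifold points of order $2$.
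\end{theorem}

Call a loop in $S$ \textit{invisible} if every period returns to itself along it. A formula for $\II_\ell$ as a single-valued function of the periods, such as the Eichler integral of \cite{BKV}, can exist only if $\II_\ell$ is unchanged along invisible loops.

\begin{corollary}\label{C:Eichler}
For $\ell=6,7$, every branch of $\II_\ell$ is unchanged along every invisible loop. For $\ell\ge4$ with $\ell\equiv0,1\pmod 4$, the changes of $\II_\ell$ along invisible loops form a lattice of periods of full rank $\ell$.
\end{corollary}

These results decide the question through nine loops and for half of all loop orders. We expect $\Gamma_\ell$ to be thin in the remaining cases $\ell\ge10$, $\ell\equiv 2,3\pmod 4$, but we have not proved this.

Earlier work on thinness and arithmeticity of Calabi--Yau monodromy groups mostly concerns hypergeometric equations, which have three singular points \cite{BT,SV,BDN,BDN2}. Some other operators of order four are treated in \cite{HS}. Filip \cite{Fil} explained the thin cases of Brav and Thomas \cite{BT} by Hodge theory: in rank $4$, thinness follows if the middle Kodaira--Spencer map is an isomorphism. His theorem has been extended to variations of weights $3$ and $4$ with larger Hodge numbers \cite{YZ}, and there are related results for cyclic Higgs bundles \cite{Zha,BDL}. For Theorem~\ref{T:main2} we need a criterion of this kind in weights $5$ and $6$. This is Theorem~\ref{T:crit} below.

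In Section~\ref{S:Bessel} we compute the monodromy in closed form for all $\ell$, and Section~\ref{S:group} collects the properties of the resulting operators. Section~\ref{S:Hodge} contains the Hodge theory. The main theorems are proved in Section~\ref{S:main}, and Section~\ref{S:conclude} discusses what is left open.

\section{Analytic continuation of Bessel moments}\label{S:Bessel}
Let $m=\lfloor n/2\rfloor$, and let $\PP$ be the space of complex polynomials in $s$ of degree at most $n$. We expand $f\in\PP$ as
\[f=\sum_{l=0}^n c_l(f)\,b_l,\qquad b_l=s^l(1-s)^{n-l},\]
and write $f_{<j}$, $f_{\ge j}$, and so on, for the partial sums over $l<j$, $l\ge j$, and so on. Define
\[Tf(s)=f(s+1),\qquad \Delta=T-2+T^{-1},\qquad e_j=s^{n-j}(s-1)^j,\qquad v_j=\Delta e_j,\]
and
\begin{equation}\label{E:ops}
R_jf=f-c_j(f)\,v_j\quad(0\le j<n/2),\qquad\qquad \Phi f=Tf-\Delta (f_{>m}).
\end{equation}
Substituting $s+1=2s+(1-s)$ and $2-s=s+2(1-s)$ in $e_j(s+1)$ and $e_j(s-1)$ gives
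\begin{equation}\label{E:cv}
c_l(v_j)=2^{l-j}\binom{n-j}{l-j}+(-1)^n2^{j-l}\binom{j}{l}-2(-1)^j\delta_{l,n-j}.
\end{equation}
In particular $c_j(v_j)=1+(-1)^n$ for $j<n/2$. So $R_j$ is a transvection for odd $n$ and a reflection for even $n$.

We encode products of Bessel functions by polynomials. For $f\in\PP$ let $f^\natural(y)$ be obtained by the linear substitution $s^a\mapsto K_0(y)^a(-\pi iI_0(y))^{n-a}$. For $J=J_0(s)+J_1(s)r$ with $J_0,J_1\in\PP$, put
\begin{gather*}
J^\natural(y,p)=-\pi iI_0(py)J_0^\natural(y)+K_0(py)J_1^\natural(y),\\
M_J(p)=\int_0^\infty J^\natural(y,p)\,y\,dy,
\end{gather*}
where $p=\sqrt t$. We have $I_0(e^{\pi i}y)=I_0(y)$ and $K_0(e^{\pi i}y)=K_0(y)-\pi iI_0(y)$. Hence replacing $y$ by $e^{\pi i}y$ corresponds to the operator
\[(\sigma J)(s,r)=J(s+1,r+1),\]
and replacing $p$ by $e^{\pi i}p$ corresponds to $r\mapsto r+1$.

Let $p_j=n-2j$. The lines $\Re p=p_j$, for $0\le j<n/2$, cut the half plane $\Re p>0$ into regions $U_0,U_1,\dots,U_{\lceil n/2\rceil}$, numbered from right to left. Set
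\[\JJ_j=\{J:\ s^{n+1-j}\mid J_0,\ \ s^j\mid J_1\}.\]
This space has dimension $n+1$. By the exponential asymptotics of $I_0$ and $K_0$, the function $M_J$ is holomorphic on $U_j$ for $J\in\JJ_j$. If $J\in\JJ_j\cap\JJ_{j+1}$, then the integral also converges on the line $\Re p=p_j$, and $M_J$ is holomorphic across it. The remaining moments are handled by a rotation of the contour, in the manner of the Wick rotations of \cite{Zhou1}; see \cite{FSY} for the homological meaning of such rotations.

\begin{lemma}\label{L:Wick}
Let $0\le j<n/2$ and $w_j^{\pm}=s^{n-j}(s\pm1)^j(r\pm1)\in\JJ_{j+1}$. Then $M_{w_j^+}$ continues from $U_{j+1}$ through the lower half plane to $M_{\sigma^{-1}w_j^+}$ on $U_j$. Likewise, $M_{w_j^-}$ continues through the upper half plane to $M_{\sigma w_j^-}$.
\end{lemma}
\begin{proof}
We have
\[(w_j^\pm)^\natural=K_0(y)^{n-j}K_0(e^{\pm\pi i}y)^jK_0(e^{\pm \pi i}py).\]
Recall that $K_0(z)\sim\sqrt{\pi/2z}\,e^{-z}$ for $|\arg z|<3\pi/2$. So for $\Re p>0$ the product is $O(|e^{(p-p_j)y}|)$ as $y\to\infty$ in the sector $0\le\mp\arg y\le\pi$. The integral along the ray $\arg y=\varphi$ therefore converges when $\Re((p-p_j)e^{i\varphi})<0$, and these integrals continue one another by Cauchy's theorem. Let $\varphi$ run from $0$ to $\mp\pi$. At $\varphi=\mp\pi/2$ the domain of convergence is the lower, respectively upper, half plane. At $\varphi=\mp\pi$ the integral is $M_{\sigma^{\mp1}w_j^\pm}$, since $y\,dy$ is invariant under $y\mapsto -y$.
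\end{proof}

For $f\in\PP$ let $M(f)=M_{fr}$, regarded as a function of $t$ near the interval $(n^2,\infty)$.

\begin{proposition}\label{P:mono}
Analytic continuation along suitably oriented loops around $\infty$, $(n-2j)^2$ and $0$ sends $M(f)$ to $M(Tf)$, $M(R_jf)$ and $M(\Phi f)$, respectively. The loops around $\infty$ and the thresholds freely generate $\pi_1(S)$. The continuation of $\II_\ell$ through the lower half plane is a nonzero constant times $M(f_*)$, where $f_*=(s-1)^n-s^n$.
\end{proposition}
\begin{proof}
All loops will reach their singular points through the lower half plane, which gives the assertion about generators. Lemma~\ref{L:Wick} continues $M_{b_jr}$ through the lower half plane to the moment of $b_j(s+1)(r+1)$. By induction on $j$, the continuation of $M(f)$ to $U_j$ is the moment of
\[J^j(f)=f_{\ge j}(s)\,r+f_{<j}(s+1)(r+1)\in\JJ_j .\]
Put $\kappa(J)=J(s-1,0)-J(s,-1)$. Then $\kappa(J^j(f))=f$. By counting dimensions, $J^j\colon\PP\to\JJ_j$ is bijective with inverse $\kappa$. Since $\kappa(s^n)=f_*$, the last assertion follows from \eqref{E:Bessel}. Note also that for any $W$ affine in $r$,
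\begin{equation}\label{E:kappa}
\kappa(W-\sigma W)=\Delta W(s,0).
\end{equation}

\textit{Thresholds.} We have $J^j(f)\equiv c_j(f)b_jr$ modulo $\JJ_j\cap\JJ_{j+1}$, so only $b_jr$ is affected by a loop around $p_j$. Passing below $p_j$ turns it into $w=b_j(s+1)(r+1)$. The term of $w+(-1)^nw_j^-$ not involving $r$ is
\[(-s)^{n-j}\big((1+s)^j-(1-s)^j\big).\]
Hence $w+(-1)^nw_j^-\in\JJ_j\cap\JJ_{j+1}$. By Lemma~\ref{L:Wick}, returning above $p_j$ turns $w$ into $w+(-1)^n(w_j^--\sigma w_j^-)$. By \eqref{E:kappa}, $\kappa$ sends this to $b_j-(-1)^nv_j$. The monodromy is therefore $R_j$ for even $n$ and $R_j^{-1}$ for odd $n$.

\textit{Infinity.} For $|p|>n$, rotate $p$ through the angle $-\pi$ and the ray of integration through $\pi$. This replaces $f^\natural(y)$ by $f^\natural(e^{\pi i}y)$, that is, $f$ by $Tf$.

\textit{Zero.} We rotate a small $p$ through the angle $-\pi$. If $s^{m+1}\mid J$, then $M_J$ converges throughout the rotation, and the result is the moment of $J(s,r-1)$. For odd $n$ this applies to $J=J^{m+1}(f)$, and
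\begin{equation}\label{E:Phi}
\kappa(J(s,r-1))=f_{\le m}(s+1)+2f_{>m}(s)-f_{>m}(s-1)=\Phi f.
\end{equation}
For even $n$ it applies to $J^m(f)-c_m(f)b_mr$. The remaining term has
\[b_m^\natural=(-1)^mK_0(y)^mK_0(e^{-\pi i}y)^m,\]
which is bounded at infinity for $0\le\arg y\le\pi$. We may thus rotate the ray through $\pi$, as we did at infinity, and $b_mr$ becomes $b_m(s+1)r$. Applying $\kappa$ to the sum of the two contributions gives $\Phi f$ again.
\end{proof}

\section{Some properties of the monodromy operators}\label{S:group}
Let $\Lambda=\Delta\PP$ be the space of polynomials of degree at most $n-2$. It has dimension $\ell$. Let $\Lambda_\Z$, $\Lambda_\Q$ and $\Lambda_\R$ consist of its elements with integral, rational and real coefficients. The $b_l$ form a $\Z$-basis of $\PP\cap\Z[s]$, so $T$, $R_j$ and $\Phi$ preserve $\Lambda_\Z$.

The apolar pairing on $\PP$ is defined by $\langle (s-a)^n,f\rangle=f(a)$ for all $a$. It is nondegenerate, $(-1)^n$-symmetric and $T$-invariant, so $\Delta$ is self-adjoint for it. Hence
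\[B(\Delta g,f)=\langle g,f\rangle\qquad(g\in\PP,\ f\in\Lambda)\]
defines a nondegenerate $(-1)^n$-symmetric rational form on $\Lambda$. Testing on $f=(s-a)^n$ shows that $c_j(f)=\binom nj\langle e_j,f\rangle$ on $\PP$. Thus
\begin{equation}\label{E:B}
c_j(f)=\binom nj B(v_j,f)\qquad(f\in\Lambda),
\end{equation}
and $T$ and the $R_j$ are isometries of $B$. For $n=2m$ the polynomials of degree at most $m-2$ form a totally isotropic subspace, so $\SO(B)$ has $\Q$-rank $m-1$.

\begin{proposition}\label{P:dense}
The map $M$ identifies $\Lambda$ with the solution space of $\mathcal L_\ell$. Under this identification $\Gamma_\ell$ is generated by $T$ and the $R_j$, and it contains $\Phi$. Its Zariski closure is $\Sp(B)$ for even $\ell$ and $\mathrm O(B)$ for odd $\ell$.
\end{proposition}
\begin{proof}
Let $G$ be the identity component of the Zariski closure of the group generated by $T$ and the $R_j$ on $\Lambda$. It contains the unipotent elements $T$ and $R_0TR_0^{-1}$. The nonzero $T$-invariant subspaces of $\Lambda$ are the spaces of polynomials of degree at most $d$, for $0\le d\le n-2$, and they all contain $1$. So a nonzero $G$-invariant subspace contains $R_0(1)=1-v_0$, which has degree $n-2$. Being $T$-invariant, it is all of $\Lambda$.

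Thus $G$ is irreducible. It preserves $B$, so it is semisimple. An irreducible semisimple Lie algebra normalized by a pseudo-reflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ \cite[Thm.~1.4]{Katz}. Hence $G$ is $\Sp(B)$ or $\SO(B)$. In the second case the reflection $R_0$ gives the other component of $\mathrm O(B)$.

The kernel of $M$ on $\Lambda$ is invariant. It does not contain $1$, because $M(1)$ is a constant times the integral of a positive function. So $M$ is injective on $\Lambda$. The generators preserve the affine space $f_*+\Lambda$, and $R_0f_*\ne f_*$. By irreducibility, the differences of the branches of $\II_\ell$ span $M(\Lambda)$. These differences are annihilated by $\mathcal L_\ell$, whose order is $\dim\Lambda$. The remaining assertions follow from Proposition~\ref{P:mono}.
\end{proof}

The dependence on $\ell$ modulo $4$ comes from the sign $(-1)^m$ in the next lemma.

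\begin{lemma}\label{L:Phi}
\textup{(a)} If $n=2m+1$, then $(\Phi-1)^2=0$ and $c_m(\Phi f)=(-1)^mc_{m+1}(f)$.

\textup{(b)} If $n=2m$, then $c_m(\Phi f)=(-1)^mc_m(f)$. On $\PP_0=\{f\in\PP: c_m(f)=0\}$, the operator $\Phi-1$ has rank $m$ and square zero.
\end{lemma}
\begin{proof}
The space $\{J:s^{m+1}\mid J\}$ equals $J^{m+1}(\PP)$ in case (a) and $J^m(\PP_0)$ in case (b). On it, $\Phi$ acts by $J_0+J_1r\mapsto (J_0-J_1)+J_1r$. This gives the statements about $\Phi-1$.

Next, $c_m$ vanishes on multiples of $s^{m+1}$ and on multiples of $(1-s)^{n-m+1}$. In case (a), the only term of \eqref{E:Phi} which contributes to $c_m$ is
\[-c_{m+1}(f)\,b_{m+1}(s-1)=(-1)^mc_{m+1}(f)(1-s)^{m+1}(2-s)^m.\]
In case (b), the only such term is $c_m(f)b_m(s+1)=(-1)^mc_m(f)s^m(1+s)^m$.
\end{proof}

\section{Variations of Hodge structure of rank $6$ and $7$}\label{S:Hodge}
Let $\overline X$ be a compact Riemann surface, $D\subset\overline X$ a finite set and $X=\overline X\setminus D$. Consider a polarized real variation of Hodge structure on $X$ of rank $d$ and weight $d-1$, with all Hodge numbers equal to $1$ and with unipotent monodromy around $D$. Let $E_j$, for $1\le j\le d$, be the Hodge line bundle of type $(d-j,j-1)$, extended to $\overline X$ by Deligne's canonical extension. The Kodaira--Spencer maps are
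\[\theta_j\colon E_j\to E_{j+1}\otimes\Omega^1_{\overline X}(\log D).\]
The polarization identifies $E_{d+1-j}$ with the dual of $E_j$, and $\theta_{d-j}$ with the dual of $\theta_j$ up to sign. In a local coordinate $z$ write $\theta_j=\Theta_j\,dz$, and let $a_j=|\Theta_j|^2$ in the Hodge metric. Then $a_j=a_{d-j}$. We put $a_0=a_d=0$ and abbreviate $\partial/\partial z$ to $\partial$. The following standard facts are due to Griffiths and Schmid \cite{Sch}.

\begin{enumerate}
\item[(H1)] The flat connection is the Chern connection of $\bigoplus E_j$ plus $\theta+\theta^*$. A nonvanishing holomorphic section of $E_j$ with squared norm $h_j$ satisfies $\partial\bar\partial\log h_j=a_{j-1}-a_j$. Hence, away from the zeros of $\theta_j$,
\[\partial\bar\partial\log a_j=2a_j-a_{j-1}-a_{j+1}.\]
If $\theta_1\neq0$, then $\deg E_1>0$.
\item[(H2)] At a point of $D$, the residue of $\theta$ is the map induced by the logarithm $N$ of the monodromy on the graded pieces of the limit Hodge filtration, up to a nonzero constant. In particular the rank of its $k$th power is at most the rank of $N^k$.
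\item[(H3)] Near a point of $D$, the metric $a_j|dz|^2$ is at most a constant times the Poincar\'e metric. If the residue of $\theta_j$ is nonzero, the two metrics are comparable, by the norm estimates.
\end{enumerate}

\begin{theorem}\label{T:crit}
Suppose that $d=6$ or $7$ and that $\theta_3$ is an isomorphism on $\overline X$. Then the period map is injective on the universal cover $\widetilde X$. In particular, the monodromy representation of $\pi_1(X)$ is faithful.
\end{theorem}
\begin{proof}
By (H3), $g=a_3|dz|^2$ is a complete metric on $X$. We first show that
\begin{equation}\label{E:dom}
a_1\le a_3 .
\end{equation}
We may assume that $\theta_1\ne0$. Let $u=\log(a_1/a_3)$. By (H1), $\partial\bar\partial u$ equals $2a_1-2a_3+a_2$ if $d=6$, and $2a_1-a_3$ if $d=7$. In both cases it is positive where $u>0$. So $\max(u,0)$ is subharmonic on $X$, and it is bounded by (H3). It therefore extends subharmonically to $\overline X$ and is constant. Since $\partial\bar\partial u>0$ where $u>0$, the constant is $0$. This proves \eqref{E:dom}.

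Now let $\xi$ be a real flat section on $\widetilde X$, with Hodge components $\xi_j\in E_j$. If $d=7$, assume that $\xi$ is isotropic for the polarization. Define
\[F_\xi=|\xi_3|^2-|\xi_2|^2-|\xi_1|^2 .\]
Let $q_j=\langle\Theta_j\xi_j,\xi_{j+1}\rangle$ and $q_0=0$, where the bracket is now the Hodge metric. Flatness of $\xi$ gives $\partial|\xi_j|^2=-q_{j-1}-q_j$. Hence $q_2$ cancels in
\begin{equation}\label{E:dF}
\partial F_\xi=-q_3+2q_1 .
\end{equation}
Together with \eqref{E:dom}, this gives
\[|\partial F_\xi|\ge\sqrt{a_3}\,\big(|\xi_3||\xi_4|-2|\xi_1||\xi_2|\big).\]
We claim that the last factor is at least $F_\xi$ wherever $F_\xi>0$. For $d=6$ this is clear, because $\xi_4=\overline{\xi_3}$. For $d=7$, isotropy says that $|\xi_4|^2=2(|\xi_3|^2-|\xi_2|^2+|\xi_1|^2)$. So
\[|\xi_3|^2\ge F_\xi+|\xi_2|^2,\qquad |\xi_4|^2\ge F_\xi+4|\xi_1|^2,\]
and the claim follows from the Cauchy--Schwarz inequality. In terms of the metric $g$, we have shown that
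\begin{equation}\label{E:grad}
|\nabla F_\xi|\ge 2F_\xi\qquad\text{wherever }F_\xi>0 .
\end{equation}

Fix $x_0\in\widetilde X$ and a unit vector $w\in E_3(x_0)$. For $\varphi\in\R/2\pi\Z$, let $\xi(\varphi)$ be the flat section whose value at $x_0$ is
\[e^{i\varphi}w+e^{-i\varphi}\overline w\quad(d=6),\qquad\qquad e^{i\varphi}w+\sqrt2\,w_0+e^{-i\varphi}\overline w\quad(d=7).\]
Here $w_0$ is a real unit vector in $E_4(x_0)$, so that $\xi(\varphi)$ is isotropic when $d=7$. Write $F_\varphi=F_{\xi(\varphi)}$. Then $F_\varphi(x_0)=1$. By \eqref{E:dF}, $\partial F_\varphi(x_0)$ is a nonzero constant times $e^{2i\varphi}$ if $d=6$, and times $e^{i\varphi}$ if $d=7$.

Let $\rho\mapsto\gamma(\rho,\varphi)$ be the unit speed gradient line of $F_\varphi$ starting at $x_0$. By \eqref{E:grad} and completeness, it exists for all $\rho\ge0$ and is continuous in $(\rho,\varphi)$, and
\begin{equation}\label{E:grow}
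F_\varphi(\gamma(\rho,\varphi))\ge e^{2\rho}.
\end{equation}
In particular $\widetilde X$ is not compact, so it is homeomorphic to the plane. For $\rho>0$ the loop $\gamma(\rho,\cdot)$ avoids $x_0$, by \eqref{E:grow}. Its winding number about $x_0$ is thus independent of $\rho$. Taking $\rho$ small shows that this number is nonzero.

Let $x\neq x_0$, and join $x$ to $x_0$ by a path. The functions $F_\varphi$ are uniformly bounded on this path, so for large $\rho$ the loop misses the path. It then has nonzero winding number about $x$. Since the loop is constant for $\rho=0$, we must have $x=\gamma(\rho,\varphi)$ for some $\rho>0$ and some $\varphi$. Then $F_\varphi(x)>F_\varphi(x_0)$. But the value of $F_\varphi$ at a point depends only on the image of that point under the period map. So $x$ and $x_0$ have different images. Finally, a deck transformation with trivial monodromy preserves the period map, and is therefore the identity.
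\end{proof}

\begin{remark}
The idea of exploiting the growth of a function of a flat vector is Filip's \cite{Fil}, and comparisons like \eqref{E:dom} by the maximum principle appear in \cite{Fil,DL}. What is needed in rank $6$ and $7$ is the particular choice of $F_\xi$, which removes $\theta_2$ from \eqref{E:dF}.
\end{remark}

We now return to the banana family.

\begin{lemma}\label{L:VHS}
The local system $V_\ell$ underlies a polarized real variation of Hodge structure on $S$ of weight $\ell-1$, with all Hodge numbers equal to $1$. Every $\theta_j$ has nonzero residue at $t=\infty$.
\end{lemma}
\begin{proof}
Let $P=(1+\sum x_i)(1+\sum x_i^{-1})$. On $\R_{>0}^\ell$ this function is proper and strictly convex in the coordinates $\log x_i$, with minimum $n^2$. So
\[\II_\ell(t)=\int_{n^2}^\infty\frac{\varrho(u)}{u-t}\,du,\]
where $\varrho(u)>0$ is the integral of the Gelfand--Leray form over the sphere $\{P=u\}\cap\R_{>0}^\ell$. The jump $2\pi i\varrho$ of $\II_\ell$ across its cut is a nonzero section of $V_\ell$. It is also a period of the family $\{P=t\}\subset(\C^\times)^\ell$.

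As $V_\ell$ is irreducible, it is therefore a constituent, over a Zariski open subset of $S$, of a polarizable rational variation of Hodge structure. By \cite[Prop.~1.13]{Del}, it carries a polarizable complex variation, which is unique up to a shift of the indices. Uniqueness implies that this variation is real. It extends across the omitted points of $S$, where the monodromy is trivial \cite{Sch}.

The operator $T$ has a single Jordan block on $\Lambda$. Its logarithm has type $(-1,-1)$ for the limit mixed Hodge structure at $\infty$. So the Hodge filtration has $\ell$ consecutive one-dimensional graded pieces, each mapped isomorphically to the next.
\end{proof}

For $\ell\equiv 2\pmod 4$ let $X=S$. For $\ell\equiv3\pmod 4$ the number of thresholds is even. In this case let $\overline X$ be the double cover of $\mathbb P^1$ branched at the thresholds, and let $D$ be the preimage of $\{0,\infty\}$. Since $R_j^2=1$, the variation pulls back and extends to $X=\overline X\setminus D$.

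\begin{proposition}\label{P:middle}
Let $\ell\equiv2,3\pmod4$ and $k=\lfloor\ell/2\rfloor$. Then the local monodromies on $X$ are unipotent, and $\theta_k$ is an isomorphism on $\overline X$.
\end{proposition}
\begin{proof}
Let $e\in\{1,2\}$ be the degree of $\overline X\to\mathbb P^1$. The number $k$ is odd and there are $k+1$ thresholds. In both cases $\deg\Omega^1_{\overline X}(\log D)=k+1$.

If $e=1$, then $(\Phi-1)^2=0$ by Lemma~\ref{L:Phi}(a). If $e=2$, then $m$ is even, and Lemma~\ref{L:Phi}(b) gives $(\Phi-1)\PP\subset\PP_0$. So in both cases $\Phi$ is unipotent and $(\log\Phi)^2$ has rank at most $1$. The other local monodromies on $X$ are clearly unipotent.

Let $z_j$ be the number of zeros of $\theta_j$ on $\overline X$. Then $\deg E_j=\deg E_{j+1}+k+1-z_j$. By duality, $\deg E_{k+1}=-\deg E_k$ if $e=1$, and $\deg E_{k+1}=0$ if $e=2$. Hence
\begin{equation}\label{E:deg}
\deg E_1=\frac e2(k+1-z_k)+\sum_{j<k}(k+1-z_j).
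\end{equation}

We claim that for $j<k$ the map $\theta_j$ vanishes at the $k+1$ points above the thresholds. Suppose first that $e=1$. A nonzero residue of $\theta_j$ would force one of $\theta_{\ell-j}$ as well. This contradicts (H2), because the monodromy is a transvection. Suppose now that $e=2$. At a ramification point the covering involution acts on the fibre by a real reflection which preserves the Hodge decomposition. Its $(-1)$-eigenline is real, so it is $E_{k+1}$. The involution acts by $-1$ on the cotangent line. Since $\theta$ is invariant, $\theta_j$ vanishes there for $j<k$, and the order of $\theta_k$ there is even.

At each of the $e$ points above $t=0$, no two consecutive maps among $\theta_1,\dots,\theta_{k-1}$ have nonzero residues. Otherwise, by duality, the square of the residue of $\theta$ would have rank at least $2$. So at least $(k-1)/2$ of these maps vanish at each such point. Now \eqref{E:deg} and (H1) give
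\[0<\deg E_1\le \frac e2(k+1-z_k)-\frac e2(k-1)=\frac e2(2-z_k).\]
It remains to see that $z_k$ is even. For $e=1$ this holds because $k+1-z_k=2\deg E_k$. For $e=2$ the divisor of $\theta_k$ is invariant under the involution and has even multiplicities at the fixed points. Thus $z_k=0$.
\end{proof}

\section{Proofs of the main theorems}\label{S:main}
We use two known criteria for arithmeticity.

\begin{enumerate}
\item[(A1)] A Zariski dense subgroup of an integral symplectic group in dimension at least $4$ has finite index if it contains two transvections whose directions are linearly independent and orthogonal. This is \cite[Lem.~1]{BDN}, which rests on \cite{SV}.
\item[(A2)] Let $G$ be an absolutely almost simple $\Q$-group of $\Q$-rank at least $2$, and let $U$ be the unipotent radical of a proper parabolic $\Q$-subgroup. A Zariski dense subgroup of $G(\Z)$ which contains a finite index subgroup of $U(\Z)$ has finite index in $G(\Z)$ \cite{Ven,Oh,BM}.
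\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\textit{The case $\ell\equiv0\pmod4$.} Here $n=2m+1$ with $m\ge2$ even. By Lemma~\ref{L:Phi}(a) we have $\Phi^{-1}=2-\Phi$, and so
\[c_m(\Phi^{-1}v_0)=2c_m(v_0)-c_{m+1}(v_0)=2^{m+1}\binom nm-2^{m+1}\binom n{m+1}=0,\]
where we have used \eqref{E:cv}. By \eqref{E:B}, the vectors $v_m$ and $\Phi^{-1}v_0$ are orthogonal. They are the directions of the transvections $R_m$ and $\Phi^{-1}R_0\Phi$, which lie in $\Gamma_\ell$.

Suppose that they were dependent, say $v_0=\lambda\Phi v_m$. Applying $c_m$ gives
\[2^m\binom nm=\lambda\, c_{m+1}(v_m)=2m\lambda .\]
Since $2^m\ge 2m$ and $\binom nm>n$, we get $\lambda>n$. On the other hand, $\Delta$ maps $\Z[s]$ into $2\Z[s]$, so $v_0\in2\lambda\Lambda_\Z$. The coefficient of $s$ in $v_0$ is $2n$, so $\lambda\le n$. This contradiction shows that the two vectors are independent. The result now follows from Proposition~\ref{P:dense} and (A1).

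\textit{The case $\ell\equiv1\pmod4$.} Here $n=2m$ with $m\ge3$ odd. By \eqref{E:cv} we have $c_m(v_m)=4$. So \eqref{E:B} gives an orthogonal decomposition
\[\Lambda_\Q=\Q v_m\oplus\Lambda_0,\qquad\Lambda_0=\Lambda_\Q\cap\PP_0 .\]
By Lemma~\ref{L:Phi}(b), the isometry $\Phi$ sends $v_m$ to $-v_m$. It acts on $\Lambda_0$ as $1+N$, where $N^2=0$.

It follows that $N$ is skew-adjoint, that its rank is even, and that its image $W$ is totally isotropic. Since $\Lambda\cap\PP_0$ has codimension $2$ in $\PP_0$, the rank of $N$ is at least $m-2$, which is odd. As $\dim\Lambda_0=2m-2$, we conclude that $\dim W=m-1$. Thus $W$ is a maximal isotropic subspace of $\Lambda_\Q$, and $W^\perp=W\oplus\Q v_m$.

For an isotropic vector $\varepsilon$ and a vector $a\perp\varepsilon$, consider the Eichler transformation
\[E(\varepsilon,a)f=f+B(f,\varepsilon)a-B(f,a)\varepsilon-\tfrac12B(a,a)B(f,\varepsilon)\varepsilon .\]
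It is multiplicative with respect to addition in $a$, it depends only on $a$ modulo $\varepsilon$, and $E(\mu\varepsilon,a)=E(\varepsilon,\mu a)$. If $B(a,a)\ne0$ and $r_a$ is the reflection in $a$, a direct computation gives
\[r_{a+\varepsilon}\,r_a=E\big(\varepsilon,-2a/B(a,a)\big).\]

Let $a$ be in the orbit $\Gamma_\ell v_0$, so that $r_a\in\Gamma_\ell$. Write $a=a_0+\lambda v_m$ with $a_0\in\Lambda_0$, and put $\varepsilon=Na_0$. Then $\varepsilon$ is isotropic, orthogonal to $a$ and fixed by $\Phi$. Also $\Phi^2a=a+2\varepsilon$. With $\mu=-4/B(a,a)$, we find that $\Gamma_\ell$ contains
\[r_{\Phi^2a}\,r_a=E(\varepsilon,\mu a_0+\mu\lambda v_m)\]
and its conjugate by $\Phi$, which is $E(\varepsilon,\mu a_0-\mu\lambda v_m)$. It therefore contains their quotient $E(2\mu\lambda\varepsilon,v_m)$.

By Proposition~\ref{P:dense}, the orbit $\Gamma_\ell v_0$ is Zariski dense in the irreducible quadric $B(a,a)=B(v_0,v_0)$. So its elements with $\lambda\ne0$ span $\Lambda_\Q$. Hence $\Gamma_\ell$ contains $E(\varepsilon_i,v_m)$ for some basis $\varepsilon_1,\dots,\varepsilon_{m-1}$ of $W$.

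Let $U$ be the unipotent radical of the stabilizer of $W$ in $\SO(B)$. Its Lie algebra is $(W\wedge v_m)\oplus\bigwedge^2W$, and the second summand is the commutator subalgebra because $B(v_m,v_m)\neq0$. The elements $E(\varepsilon_i,v_m)$ lie in $U(\Z)$ and map to a basis of $U/[U,U]$. So they generate a Zariski dense subgroup of $U$, which then has finite index in $U(\Z)$. The group $\SO(B)$ has $\Q$-rank $m-1\ge2$, and we conclude by applying (A2) to $\Gamma_\ell\cap\SO(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main2}]
For $\ell=6,7$ we have $k=3$ in Proposition~\ref{P:middle}. By Theorem~\ref{T:crit}, the period map is injective on $\widetilde X$ and $\pi_1(X)$ acts faithfully.

If $\ell=6$, then $X=S$ is a sphere with six punctures, so $\Gamma_6$ is free of rank $5$. If $\ell=7$, then $\pi_1(X)$ has index $2$ in the orbifold fundamental group
\[\Pi=\Z*\Z/2*\Z/2*\Z/2*\Z/2 .\]
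The kernel of $\Pi\to\Gamma_7$ meets $\pi_1(X)$ trivially, so it is a normal subgroup of order at most $2$. Such a subgroup is central, and $\Pi$ has trivial centre. Hence $\Gamma_7\cong\Pi$.

Both groups are virtually free, so neither contains $\Z^2$. An arithmetic group of $\Q$-rank $3$ does contain $\Z^2$. Thus $\Gamma_6$ and $\Gamma_7$ are thin.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Eichler}]
By Proposition~\ref{P:mono}, the branches of $\II_\ell$ are described by the action of $\pi_1(S)$ on the affine space $f_*+\Lambda_\R$. An invisible loop acts on this space as translation by an element of $\Lambda_\Z$.

For $\ell=6$ every invisible loop is null-homotopic. For $\ell=7$ the invisible loops form the normal closure of the squares of the loops around the thresholds. These squares act trivially, because $R_j^2=1$ on all of $\PP$.

Now let $\ell$ be as in Theorem~\ref{T:main}. The translations form a $\Gamma_\ell$-invariant subgroup of $\Lambda_\Z$. By irreducibility, it is either zero or of finite index. If it were zero, the affine action would factor through $\Gamma_\ell$. But $\Gamma_\ell$ is a lattice in a simple Lie group of real rank at least $2$, so $H^1(\Gamma_\ell,\Lambda_\R)=0$ \cite[Ch.~IX, \S6]{Mar}. The action would then have a fixed point. This is impossible, since $T$ fixes no polynomial of degree $n-1$.
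\end{proof}

\section{Final remarks}\label{S:conclude}
Proposition~\ref{P:middle} holds for every $\ell\equiv2,3\pmod4$, and for $\ell=2,3$ it is the Hodge-theoretic form of the modular parametrization. Together with Theorem~\ref{T:main2}, it suggests that the pattern modulo $4$ continues.

\begin{conjecture}
If $\ell\ge10$ and $\ell\equiv2,3\pmod 4$, then the monodromy representation of $\pi_1(X)$ is faithful. In particular, $\Gamma_\ell$ is thin.
\end{conjecture}

Our argument does not reach these cases. The function $|\xi_k|^2-\sum_{j<k}|\xi_j|^2$ has derivative $-q_k+2(q_1+\dots+q_{k-2})$. Near $t=\infty$ the ratio $a_j/a_k$ tends to $j(\ell-j)/k(\ell-k)$, and for $k\ge5$ the first term no longer dominates the sum. One would need to control the arguments of the $q_j$, or else to find a ping-pong table for the explicit operators \eqref{E:ops}.

For $\ell\equiv0\pmod4$, Theorem~\ref{T:main} and the congruence subgroup property show that $\Gamma_\ell$ is a congruence subgroup. The level $6$ of the two- and three-loop integrals therefore has an analogue at these loop orders, which we have not computed. For $\ell=4$ it would be interesting to compare it with the levels of the modular forms attached to special fibres of the Hulek--Verrill family \cite{HV,COES}.

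Finally, the theorems above do not evaluate any new $L$-value, but they show where the method of \cite{BKV,Sam} can be hoped to apply. By Corollary~\ref{C:Eichler}, there is no formula for the four- or five-loop integral as a single-valued function of the periods. At six and seven loops, both $t$ and $\II_\ell$ are single-valued functions on the image of the period map. It is natural to look for explicit expansions of these functions, in analogy with the elliptic trilogarithm of \cite{BKV}.

\end{document}
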